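\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{The frequency range of breathers in Klein-Gordon lattices with convex on-site potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent {\bf Abstract:} We study which frequencies above the phonon band carry antiperiodic breathers in Klein-Gordon lattices on $\mathbb{Z}^d$, for any even convex on-site potential and any coupling strength. We identify a threshold $\Omega_*$ above which there are none. Every frequency between the band edge and $\Omega_*$, outside an explicit null set, carries $2^d$ exponentially localised breathers. The null set is empty for analytic potentials when $d\ge2$, and for hardening forces in every dimension. Existence is obtained from an order-preserving iteration, and nonexistence from a rearrangement in time.
\end{abstract}

\maketitle

\noindent
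Breathers are time-periodic, spatially localised motions of a nonlinear lattice. For Klein-Gordon lattices they have been constructed at weak coupling by continuation from the uncoupled limit \cite{MacKay}, and at small amplitude by centre manifold and Lyapunov-Schmidt reductions \cite{James,BPP,PPP}. In particular, \cite{BPP} gives $2^d$ differently centred small breathers for $d=1,2$. Aubry, Kopidakis and Kadelburg \cite{AKK} reached finite coupling for hard potentials by a constrained variational principle, in which the frequency is not prescribed. For the discrete nonlinear Schr\"odinger chain, where time separates out, a full interval of frequencies is known for convex nonlinearities \cite{Qin}, and on-site and inter-site waves have been found in a cone of unimodal profiles \cite{Herrmann1}. Hennig \cite{Hennig} used Schauder's theorem to assert that a Klein-Gordon chain with an even convex potential of bounded curvature has breathers at every frequency above the band. This cannot hold as stated. The fixed point obtained there may be zero, and we show that it must be zero at high frequencies. Here we find where the range of breather frequencies ends, and we prove existence below that point without any small parameter and without growth or hardness conditions.

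We consider the system
\begin{equation}
\ddot q_n=\kappa\,(\Delta q)_n-V'(q_n),\qquad (\Delta q)_n=\sum_{m\sim n}(q_m-q_n),\qquad n\in\mathbb{Z}^d,\label{eq:system}
\end{equation}
where $d\ge1$, $\kappa>0$, and $m\sim n$ means that $m$ and $n$ are nearest neighbours. The only hypothesis on the potential is:

\vspace*{0.3cm}
\noindent{\bf A:} $V\in C^2(\mathbb{R})$ is even and convex, with $V(0)=0$ and $V''(0)=1$.
\vspace*{0.3cm}

All potentials admitted in \cite{Hennig} satisfy {\bf A}. The phonon frequencies fill the band $[1,\omega_+]$, where
\[
\omega_+^2=1+4d\kappa .
\]
A {\it breather of frequency} $\Omega$ is a nonzero solution $q\in C^2(\mathbb{R};l^2)$ of period $2\pi/\Omega$. It is {\it antiperiodic} if $q(t+\pi/\Omega)=-q(t)$. Antiperiodic breathers have zero time average, as is required in \cite{Hennig}.

The phonon at the upper band edge continues to the nonlinear mode $q_n=(-1)^{n_1+\dots+n_d}x(t)$, where
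\begin{equation}
\ddot x=-U'(x),\qquad U(x)=V(x)+2d\kappa x^2.\label{eq:mode}
\end{equation}
For the orbit of amplitude $a>0$ we denote the frequency by $\nu(a)$, the action by $I(a)$, and the ratio of energy to action by $\rho(a)$:
\[
I(a)=\frac2\pi\int_0^a\sqrt{2(U(a)-U(x))}\,dx,\qquad \rho(a)=\frac{U(a)}{I(a)} .
\]
The classical relation $I'=U'/\nu$ shows that $\rho\in C^1(0,\infty)$, with
\begin{equation}
\rho'=\frac{U'}{I\nu}\,(\nu-\rho),\qquad \rho(0+)=\nu(0+)=\omega_+.\label{eq:rho}
\end{equation}
We also write $\nu_0(a)$ for the frequency at amplitude $a$ of an oscillator whose neighbours are clamped, $\ddot x=-V'(x)-2d\kappa x$.

For $\Omega>\omega_+$ put
\[
a_0=\inf\{a>0:\rho(a)\ge\Omega\},\qquad a_1=\inf\{a>0:\rho(a)>\Omega\},
\]
with $\inf\emptyset=\infty$, so that $0<a_0\le a_1$. We call $\Omega$ {\it exceptional}, and write $\Omega\in\mathcal{E}$, in the following cases:
\begin{itemize}
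\item $d=1$, $a_0<\infty$ and $\rho'(a_0)=0$;
\item $d\ge2$, $a_1<\infty$ and there is no $\varepsilon>0$ such that $\rho$ is nondecreasing on $[a_1,a_1+\varepsilon]$.
\end{itemize}

To define the threshold, set $\lambda=\Omega^2$ and look for solutions
\begin{equation}
q_n(t)=(-1)^{n_1+\dots+n_d}\,u_n(\Omega t),\qquad u_n(-s)=-u_n(s),\quad u_n(\pi-s)=u_n(s).\label{eq:ansatz}
\end{equation}
They are antiperiodic, and (\ref{eq:system}) reduces to a problem on $[0,\pi/2]$:
\begin{equation}
-\lambda u_n''=f_n(u):=V'(u_n)+\kappa\sum_{m\sim n}(u_n+u_m),\qquad u_n(0)=u_n'(\pi/2)=0.\label{eq:bvp}
\end{equation}
This is the fixed point problem $\lambda u=F(u)$, where
\[
F(u)_n=Gf_n(u),\qquad (Gh)(s)=\int_0^s\!\int_\tau^{\pi/2}h(\xi)\,d\xi\,d\tau .
\]
Let $P$ be the cone of uniformly bounded families $u=(u_n)$ of continuous nonnegative functions on $[0,\pi/2]$, ordered pointwise in $n$ and $s$. By {\bf A}, $F$ maps $P$ into itself and preserves order. In analogy with the Collatz-Wielandt formula for a spectral radius \cite{LN}, we define $\Omega_*\in(0,\infty]$ by
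\begin{equation}
\Omega_*^2=\sup\{\lambda>0:\ \lambda w\le F(w)\ \text{for some }w\in P\setminus\{0\}\text{ with finite support in }n\}.\label{eq:star}
\end{equation}

\vspace*{0.4cm}
\noindent{\bf Theorem:} {\it Let {\bf A} hold, and let $d\ge1$ and $\kappa>0$ be arbitrary.

\noindent(a) The threshold satisfies $\omega_+\le\max\{\sup\rho,\,\sup\nu_0\}\le\Omega_*\le\sup\nu$.

\noindent(b) There is no antiperiodic breather of frequency $\Omega>\Omega_*$. Moreover, every breather, antiperiodic or not, has $\Omega^2<K+4d\kappa$, where $K=\sup_{x>0}V'(x)/x\le\infty$.

\noindent(c) Let $\omega_+<\Omega<\Omega_*$ and $\Omega\notin\mathcal{E}$. For each centre $z\in\{0,\frac12\}^d$ there is a breather of the form (\ref{eq:ansatz}) with minimal period $2\pi/\Omega$. On $(0,\pi)$ the profile $u_n$ is positive, and it is an even function of each $n_i-z_i$, nonincreasing in $|n_i-z_i|$. Furthermore,
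\begin{equation}
|q_n(t)|\le C_\beta\, e^{-\beta|n|_\infty}\quad\text{for every $\beta>0$ with}\quad 2\kappa(\cosh\beta-1)<\Omega^2-\omega_+^2.\label{eq:decay}
\end{equation}
No two of these $2^d$ breathers are related by lattice translations, time shifts and a change of sign.

\noindent(d) The set $\mathcal{E}$ consists of critical values of $\rho$ and has measure zero. If $V$ is real-analytic, then $\mathcal{E}$ is empty for $d\ge2$, and for $d=1$ it has no accumulation point in $(\omega_+,\sup\rho)$.}
\vspace*{0.4cm}

Thus, for analytic $V$ and $d\ge2$, the frequencies of antiperiodic breathers above the band form exactly the interval $(\omega_+,\Omega_*)$, possibly together with its right endpoint. For hardening forces the answer is explicit in every dimension and covers all breathers.

\vspace*{0.4cm}
\noindent{\bf Corollary:} {\it Let {\bf A} hold and let $V'(x)/x$ be nondecreasing on $(0,\infty)$, with limit $K\le\infty$. Then a breather of frequency $\Omega>\omega_+$ exists if and only if $\Omega^2<K+4d\kappa$.}
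\vspace*{0.4cm}

The existence proof borrows three ideas. These are iteration on an invariant cone of unimodal profiles \cite{Herrmann1,Herrmann2}, ordering by reflections \cite{Brock}, and threshold orbits on the boundary of a basin of attraction, known from parabolic equations \cite{Ni,Polacik}. The main difficulty is to exclude that the approximate solutions spread over the whole lattice.

For nonexistence we use Talenti's comparison theorem \cite{Talenti} in one variable. If $h$ is continuous on an interval of length $\pi$, let $h^\sharp$ be the continuous nondecreasing function on $[0,\pi/2]$ with $|\{h^\sharp>\theta\}|=\frac12|\{|h|>\theta\}|$ for all $\theta\in\mathbb{R}$. The theorem states: {\it if $-y''=h$ on that interval and $y$ vanishes at both ends, then $y^\sharp\le Gh^\sharp$.} Its short proof is recalled in Step 3.

\vspace*{0.6cm}
\noindent{\bf Proof of the Theorem:} Throughout, $\lambda=\Omega^2$.

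\vspace*{0.3cm}
\noindent{\it Step 1. Preliminaries.} A {\it quarter wave} is a continuous, concave, nondecreasing function $y$ on $[0,\pi/2]$ with $y(0)=0$. Its amplitude is $a=y(\pi/2)$. If $h\ge0$, then $Gh$ is a quarter wave. We shall use
\begin{equation}
G\sin=\sin,\qquad G1\le3\sin,\qquad \frac2\pi\,a\sin s\le\frac2\pi\,a s\le y(s)\le a.\label{eq:basic}
\end{equation}

Let $X$ be the space of finitely supported families of $H^1(0,\pi/2)$ functions that vanish at $s=0$. Give it the scalar product $\langle u,v\rangle=\sum_n\int u_n'v_n'$ and the corresponding norm $\|\cdot\|$. Integrals without limits are over $[0,\pi/2]$. On $X$ define
\[
J(u)=\frac\lambda2\|u\|^2-\Phi(u),\qquad \Phi(u)=\int\Big[\sum_nV(u_n)+\frac\kappa2\sum_{\{n,m\}}(u_n+u_m)^2\Big],
\]
where $\{n,m\}$ runs over the bonds of the lattice. The functional $\Phi$ is convex, and $\Phi'(u)\xi=\langle F(u),\xi\rangle$. Since $(u_n+u_m)^2=2u_n^2+2u_m^2-(u_n-u_m)^2$, we also have
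\begin{equation}
J(u)=\sum_ne(u_n)+\frac\kappa2\sum_{\{n,m\}}\int(u_n-u_m)^2,\qquad e(\psi)=\int\Big[\frac\lambda2\psi'^2-U(\psi)\Big].\label{eq:J}
\end{equation}
If $\psi$ is placed on all sites of a cube of side $L$, and zero elsewhere, then
\begin{equation}
J=L^de(\psi)+d\kappa L^{d-1}\int\psi^2 .\label{eq:cube}
\end{equation}
This is negative for large $L$ whenever $e(\psi)<0$.

Let $\psi\in H^1$ be nonnegative, with $\psi(0)=0$ and maximum $a>0$. Integrating the inequality
\[
\frac\lambda2\psi'^2+U(a)-U(\psi)\ge\Omega|\psi'|\sqrt{2(U(a)-U(\psi))}
\]
gives
\begin{equation}
e(\psi)\ge\frac\pi2\,I(a)\,(\Omega-\rho(a)).\label{eq:e}
\end{equation}
Let $y_a$ solve $-\lambda y''=U'(y)$ with $y(\pi/2)=a$ and $y'(\pi/2)=0$. Its last zero before $\pi/2$ is
\begin{equation}
s_a=\frac\pi2\Big(1-\frac{\Omega}{\nu(a)}\Big).\label{eq:sa}
\end{equation}
If $\nu(a)\ge\Omega$, put $\psi_a(s)=y_a(\min\{s+s_a,\pi/2\})$. This function gives equality in (\ref{eq:e}).

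Suppose that $\Omega>\omega_+$ and $\rho(a')>\Omega$ for some $a'$. As $\rho(0+)<\Omega$, the mean value theorem provides $a<a'$ with $\rho(a)>\Omega$ and $\rho'(a)>0$. By (\ref{eq:rho}), $\nu(a)>\Omega$. Hence, for $\Omega>\omega_+$,
\begin{equation}
\rho(a')>\Omega\quad\Longrightarrow\quad e(\psi_a)<0\ \text{ for some }a<a'.\label{eq:neg}
\end{equation}

\vspace*{0.3cm}
\noindent{\it Step 2. Proof of (a).} Suppose that $e(\psi)<0$ for some $\psi\ge0$ with $\psi(0)=0$. By (\ref{eq:cube}) there is $w\in X\cap P$ with $J(w)<0$. On the set $\{v\in X:0\le v\le w\}$ the functional $J$ is coercive and weakly lower semicontinuous, so it has a minimiser $v$, and $v\ne0$. Put $\xi=(v-\lambda^{-1}F(v))_+$. Then $0\le\xi\le v$, so $v-\theta\xi$ is admissible for $0\le\theta\le1$. Therefore
\[
0\ge J'(v)\xi=\langle\lambda v-F(v),\xi\rangle=\lambda\|\xi\|^2 .
\]
Thus $\lambda v\le F(v)$, and $\Omega\le\Omega_*$. For $\Omega<\omega_+$ we can take for $\psi$ a small multiple of $\sin$. For $\omega_+<\Omega<\sup\rho$ we use (\ref{eq:neg}). This proves $\Omega_*\ge\sup\rho\ge\omega_+$.

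Next, place the rescaled quarter period of a clamped oscillation at one site, and zero elsewhere. This profile satisfies $\nu_0(a)^2w\le F(w)$. Hence $\Omega_*\ge\sup\nu_0$.

For the upper bound, let $\lambda w\le F(w)$ as in (\ref{eq:star}), and put $\psi=\max_nw_n$. Then $\lambda\psi\le GU'(\psi)$, and in particular $\psi(s)\le Cs$. Suppose that $\nu(a)<\Omega$ for every $a$. By (\ref{eq:sa}), each $y_a$ is positive and concave on $[0,\pi/2]$. So $y_a(s)\ge2as/\pi$ and $\lambda y_a=\lambda y_a(0)+GU'(y_a)$. The set $\{a>0:y_a\ge\psi\}$ is therefore nonempty. It is closed and bounded below by $\max\psi>0$. At its least element, monotonicity of $GU'$ gives $y_a-\psi\ge y_a(0)>0$. Slightly smaller values of $a$ then belong to the set, a contradiction. Hence $\Omega_*\le\sup\nu$.

\vspace*{0.3cm}
\noindent{\it Step 3. Proof of (b).} We first recall why Talenti's inequality holds. Note that
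\begin{equation}
2\int_\tau^{\pi/2}h^\sharp=\sup_{|E|=\pi-2\tau}\int_E|h| .\label{eq:conc}
\end{equation}
Let $\tau(\theta)=\frac12|\{|y|\le\theta\}|$. By Sard's theorem, for almost every $\theta\in(0,\max|y|)$ the set $\{|y|=\theta\}$ consists of finitely many points, at least two, at which $y'\ne0$. Summing over these points, we have $\sum|y'|\le\int_{\{|y|>\theta\}}|h|$ and $\sum1/|y'|=2\tau'(\theta)$. The Cauchy-Schwarz inequality and (\ref{eq:conc}) yield $1\le\tau'(\theta)\int_{\tau(\theta)}^{\pi/2}h^\sharp$. So the nondecreasing function $(Gh^\sharp)(\tau(\theta))$ is at least $\theta$. Since $\theta<y^\sharp(s)$ implies $\tau(\theta)\le s$, the inequality follows.

Now let $q$ be an antiperiodic breather with $\Omega>\Omega_*$, written in the variable $s=\Omega t$. Each $|q_n|$ is $\pi$-periodic, so $q_n^\sharp$ is the same on every interval of length $\pi$. Each $q_n$ vanishes at both ends of some such interval, and
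\[
\lambda|q_n''|\le V'(|q_n|)+2d\kappa|q_n|+\kappa\sum_{m\sim n}|q_m| .
\]
By (\ref{eq:conc}), the map $h\mapsto Gh^\sharp$ is subadditive and is monotone in $|h|$. Also $(V'(|q_n|))^\sharp=V'(q_n^\sharp)$, because $V'$ is nondecreasing. Talenti's inequality therefore gives $\lambda q^\sharp\le F(q^\sharp)$.

Put $v=\lambda^{-1}F(q^\sharp)\ge q^\sharp$. Then $v\ne0$, the $v_n$ are quarter waves, and $\lambda v\le F(v)$. The orbit of $q$ is compact in $l^2$, so $\max|q_n|\to0$ as $|n|\to\infty$. By (\ref{eq:basic}), $\sup_sv_n(s)/\sin s\to0$. Hence
\[
w_n=(v_n-\varepsilon\sin)_+
\]
has finite support, and it is nonzero for small $\varepsilon>0$. If $K_n$ denotes the maximum of $V''$ on $[0,v_n(\pi/2)]$, then
\[
F(w)_n\ge F(v)_n-\varepsilon(K_n+4d\kappa)\sin\ \ge\ \lambda v_n-\varepsilon(K_n+4d\kappa)\sin .
\]
Fix $\lambda'\in(\Omega_*^2,\lambda)$. By (a), $\lambda'>\omega_+^2$, so $K_n+4d\kappa\le\lambda'$ for all but finitely many $n$. At the remaining sites $v_n\not\equiv0$, and (\ref{eq:basic}) gives $(\lambda-\lambda')v_n\ge\varepsilon(K_n+4d\kappa)\sin$ for small $\varepsilon$. In both cases $F(w)_n\ge\lambda'(v_n-\varepsilon\sin)$. Since $F(w)\ge0$, we obtain $F(w)\ge\lambda'w$, which contradicts (\ref{eq:star}).

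For the second assertion let $K<\infty$, and let $q$ be any breather, with period $T=2\pi/\Omega$. Write $q=c+v$, where $c\in l^2$ is the time average. Multiply (\ref{eq:system}) by $v_n-c_n$, sum over $n$ and integrate. With $(\cdot,\cdot)$ the scalar product of $l^2$, this gives
\[
\int_0^T(\dot v,\dot v)\,dt=\int_0^T\Big[\kappa(-\Delta v,v)-\kappa(-\Delta c,c)+\sum_nk_n(v_n^2-c_n^2)\Big]dt ,
\]
where $V'(q_n)=k_nq_n$ with $0<k_n\le K$. If $v=0$, this forces $c=0$. So $v\ne0$. We have $0\le(-\Delta\xi,\xi)<4d(\xi,\xi)$ for nonzero $\xi\in l^2$. Wirtinger's inequality now yields $\Omega^2<4d\kappa+K$.

\vspace*{0.3cm}
\noindent{\it Step 4. Centred profiles.} Fix $z\in\{0,\frac12\}^d$. Consider the reflections $R$ in the hyperplanes $x_i=k/2$ and $x_i\pm x_j=k$, where $k\in\mathbb{Z}$ and $i\ne j$. They are symmetries of the lattice. Call $u\in P$ {\it centred} if, for all these $R$,
\[
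u_n\ge u_{Rn}\quad\text{whenever}\quad|n-z|\le|Rn-z| .
\]
Here $|\cdot|$ is the Euclidean norm. Equivalently, $u_n\ge u_{Rn}$ for all $n$ in any closed half-space $\Pi$ that contains $z$ and is bounded by the mirror of $R$.

If $u$ is centred, so is $F(u)$. Indeed, let $n$ lie in the interior of $\Pi$. A neighbour $m$ of $n$ either lies in $\Pi$ or equals $Rn$. In both cases $u_n+u_m\ge u_{Rn}+u_{Rm}$, and so $f_n(u)\ge f_{Rn}(u)$. Setting $u$ equal to zero outside a ball
\[
\Lambda_N=\{n:|n-z|\le N\}
\]
also keeps it centred.

The mirrors $x_i=k/2$ show that a centred $u$ is even in each $n_i-z_i$ and nonincreasing in $|n_i-z_i|$. In particular, $u_0$ is the largest component, and neighbouring components are ordered as functions of $s$. We also have
\begin{equation}
u_m\le u_n\quad\text{if}\quad|m-z|_\infty\ge2|n-z|_1+1.\label{eq:far}
\end{equation}
To see this, we may assume that $n-z$ and $m-z$ have nonnegative coordinates, and that the first coordinate of $m-z$ is its largest. We move $m$ to $n$ without decreasing $u_m$. First, lower $m_j$ to $n_j$ for each $j\ge2$ with $m_j>n_j$. Next, for each $j\ge2$ with $m_j<n_j$, replace $(m_1,m_j)$ by $(m_1-1,m_j+1)$ until $m_j=n_j$. This move is the reflection in $x_1-x_j=m_1-m_j-1$. It does not increase $|m-z|$ as long as $m_1-z_1\ge m_j-z_j+1$. At most $|n-z|_1$ moves are needed, so this condition holds throughout. Finally, lower $m_1$ to $n_1$.

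\vspace*{0.3cm}
\noindent{\it Step 5. Solutions on finite lattices.} From now on $\omega_+<\Omega<\Omega_*$. By (\ref{eq:star}) there is a finitely supported $w\in P\setminus\{0\}$ with $\lambda w\le F(w)$. By (\ref{eq:basic}) we can choose $A$ and $N_0$ such that $w\le\zeta$, where $\zeta_n=A\sin$ on $\Lambda_{N_0}$ and $\zeta_n=0$ elsewhere.

For $N\ge N_0$ let $P_N$ consist of the elements of $P$ supported in $\Lambda_N$, with the supremum norm. Define $S:P_N\to P_N$ by $(Su)_n=\lambda^{-1}F(u)_n$ for $n\in\Lambda_N$. The map $S$ preserves order and centredness, and the components of $Su$ are quarter waves. It is continuous from the supremum norm to the $C^2$ norm, and it maps bounded sets to sets that are bounded in $C^2$. For $u\in X\cap P_N$, convexity gives $\Phi(Su)\ge\Phi(u)+\lambda\langle Su,Su-u\rangle$, that is,
\begin{equation}
J(Su)\le J(u)-\frac\lambda2\|Su-u\|^2.\label{eq:descent}
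\end{equation}

Let $B_N=\{u\in P_N:S^ku\to0\text{ as }k\to\infty\}$. Choose $\lambda''\in(\omega_+^2,\lambda)$ and $r>0$ with $U'(x)\le\lambda''x$ on $[0,r]$. If all $u_n\le\alpha\sin$ with $\alpha\le r$, then all $(Su)_n\le(\lambda''/\lambda)\alpha\sin$. If $\|u\|_\infty\le r/3$, then all $(Su)_n\le r\sin$ by (\ref{eq:basic}). Hence $B_N$ contains every $u\in P_N$ with $\|u\|_\infty\le r/3$, and consequently it is open in $P_N$. Moreover, $u\in B_N$ if and only if $Su\in B_N$, and $0\le v\le u\in B_N$ implies $v\in B_N$. Since $S^kw\ge w$ for all $k$, no $u\ge\zeta$ belongs to $B_N$.

We need two further properties of $B_N$. The first is
\begin{equation}
u\in\overline{B_N},\quad v\in X,\quad0\le v\le u\qquad\Longrightarrow\qquad J(v)\ge0.\label{eq:pos}
\end{equation}
To prove it, take $u^j\in B_N$ with $u^j\to u$. Then $v^j=\min\{v,u^j\}$ lies in $B_N$ and tends uniformly to $v$. By (\ref{eq:descent}), $J(Sv^j)\ge\lim_kJ(S^kv^j)=0$. Hence $J(v)\ge J(Sv)=\lim_jJ(Sv^j)\ge0$.

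The second is an amplitude bound that does not depend on $N$. Let $u\in B_N$ be centred, with quarter waves as components, and let $a=\|u\|_\infty$. Then $u_0\ge(2a/\pi)\sin$. We have $f_m(u)\ge\kappa u_n$ both for $m=n$ and for $m\sim n$. Every $m\in\Lambda_{N_0}$ is joined to $0$ by a path of length $|m|_1$ inside $\Lambda_{N_0}$. With $p=\max_{m\in\Lambda_{N_0}}|m|_1$, it follows that
\[
(S^pu)_m\ge(\kappa/\lambda)^p\,(2a/\pi)\sin\qquad\text{for }m\in\Lambda_{N_0}.
\]
As $S^pu\ge\zeta$ is impossible, we get $a\le M:=(\pi A/2)(\lambda/\kappa)^p$.

Now put
\[
\theta_N=\sup\{\theta\ge0:\theta\zeta\in B_N\}\in(0,1],\qquad g^k=S^k(\theta_N\zeta).
\]
Then $\theta\zeta\in B_N$ for $\theta<\theta_N$, whereas $\theta_N\zeta\notin B_N$ because $B_N$ is open. So every $g^k$ lies in the closed set $\overline{B_N}\setminus B_N$. Letting $\theta\uparrow\theta_N$ in $S^k(\theta\zeta)$ shows that $\|g^k\|_\infty\le M$. By (\ref{eq:descent}) and (\ref{eq:pos}), the series $\sum_k\|g^{k+1}-g^k\|^2$ converges. By the Arzel\`a-Ascoli theorem, a subsequence of $g^k$ converges in $C^1$ to a centred fixed point $u^N=Su^N$ in $\overline{B_N}\setminus B_N$. It satisfies
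\begin{equation}
r/3\le\|u^N\|_\infty\le M,\qquad J(u^N)\le c_0:=\max_{0\le\theta\le1}J(\theta\zeta),\label{eq:uniform}
\end{equation}
where $r$, $M$ and $c_0$ do not depend on $N$.

\vspace*{0.3cm}
\noindent{\it Step 6. The limit is localised.} Assume in addition that $\Omega\notin\mathcal{E}$. Along a subsequence $N\to\infty$, to which we restrict ourselves, each $u_n^N$ converges in $C^1$ to a quarter wave $u_n$. The limit $u$ is centred, solves $\lambda u=F(u)$, and has $u_0(\pi/2)\ge r/3$.

By (\ref{eq:far}) and equicontinuity, $u_m$ converges uniformly to $\phi=\inf_nu_n$ as $|m|\to\infty$. Hence $\lambda\phi=GU'(\phi)$. We must show that the amplitude $b$ of $\phi$ is zero. Suppose that $b>0$. Then $\phi=y_b$ and $\nu(b)=\Omega$.

We claim that $b\le a_1$. Otherwise (\ref{eq:neg}) gives $a<b$ with $e(\psi_a)<0$. Both $\psi_a$ and $\phi$ start from zero, and by conservation of energy $\phi$ is steeper than $\psi_a$ at every level in $[0,a]$. So $\psi_a\le\phi$. Fix $\theta<1$ with $e(\theta\psi_a)<0$. By (\ref{eq:cube}), placing $\theta\psi_a$ on a suitable cube gives $v\in X$ with $J(v)<0$. On this cube $|u_n^N(s)-u_n(s)|\le o(1)\,s$, while $u_n(s)\ge\phi(s)\ge2bs/\pi$. Thus $v\le u^N$ for large $N$, contradicting (\ref{eq:pos}).

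Write $a_n^N$ for the amplitude of $u_n^N$. For each fixed $n$,
\begin{equation}
\lim_{N\to\infty}a_n^N\ge b.\label{eq:low}
\end{equation}
Given $\varepsilon>0$, apply (\ref{eq:far}) with a site at which $u$ has amplitude less than $b+\varepsilon$. This yields a finite set $Q_\varepsilon$ such that
\begin{equation}
a_n^N\le b+\varepsilon\qquad\text{for all }n\notin Q_\varepsilon\text{ and all large }N.\label{eq:high}
\end{equation}
Each site of $Q_\varepsilon$ has $e(u_n^N)\ge-\frac\pi2U(M)$. We now show that $J(u^N)\to\infty$, which contradicts (\ref{eq:uniform}).

\vspace*{0.2cm}
\noindent{\it The case $d=1$.} Here $b<a_0$. This is trivial if $a_0=\infty$. If $a_0<\infty$, then $\rho'(a_0)>0$ because $\Omega\notin\mathcal{E}$. Hence $a_1=a_0$, and $\nu(a_0)>\Omega=\nu(b)$ by (\ref{eq:rho}), so $b\neq a_0$.

Choose $\varepsilon<a_0-b$. By (\ref{eq:e}) and (\ref{eq:high}), $e(u_n^N)\ge0$ outside $Q_\varepsilon$. At those of these sites with $a_n^N\ge b/2$, the value $e(u_n^N)$ exceeds a positive constant. By (\ref{eq:low}) their number tends to infinity. So $J(u^N)\to\infty$ by (\ref{eq:J}).

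\vspace*{0.2cm}
\noindent{\it The case $d\ge2$.} Let $\delta=\frac12\min\{b,a_0\}$. Call a lattice line parallel to a coordinate axis {\it excited} if it contains a site with $a_n^N\ge\delta$. Let $L_N$ be the largest number of excited lines with a common direction. There are at most $dL_N$ excited lines in all. Since $d\ge2$, (\ref{eq:low}) implies $L_N\to\infty$.

Each excited line contains neighbours $n,m$ with $a_n^N\ge\delta>a_m^N$. If $a_m^N\ge\delta/4$, then $e(u_m^N)$ exceeds a positive constant by (\ref{eq:e}). Otherwise $u_n^N-u_m^N\ge\delta/4$ on $[\pi/4,\pi/2]$ by (\ref{eq:basic}), and the bond $\{n,m\}$ contributes a positive constant to (\ref{eq:J}). Parallel lines share no sites or bonds. Hence there is $c_1>0$, independent of $N$, such that
\begin{equation}
J(u^N)\ge c_1L_N-\sum_ne(u_n^N)_-\,,\label{eq:lines}
\end{equation}
where $x_-=\max\{-x,0\}$. By (\ref{eq:e}), only sites with $a_n^N>a_1$ contribute to the sum. If $b<a_1$, take $\varepsilon<a_1-b$. Then all these sites lie in $Q_\varepsilon$, and $J(u^N)\to\infty$.

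It remains to treat $b=a_1$, where $\rho(b)=\Omega$. Since $\Omega\notin\mathcal{E}$, the function $\rho$ is nondecreasing on $[b,b+\varepsilon]$ for all small $\varepsilon\le1$. By (\ref{eq:rho}), $\nu\ge\rho\ge\Omega$ on this interval. Below, $C$ denotes constants independent of $N$ and $\varepsilon$. Put
\[
D=\{n:b<a_n^N\le b+\varepsilon\},\qquad\mu_n=\int u_n^N,\qquad\gamma_n=\sum_{m\sim n}|\mu_m-\mu_n| .
\]
Let $n\in D$ and $a=a_n^N$. Then $n\in\Lambda_N$, and (\ref{eq:bvp}) reads
\[
-\lambda(u_n^N)''=U'(u_n^N)+\kappa(\Delta u^N)_n .
\]
Neighbouring components are ordered, so $\int|(\Delta u^N)_n|\le\gamma_n$. The functions $u_n^N$ and $y_a$ have the same Cauchy data at $\pi/2$, and both are bounded by $M$. Gronwall's inequality gives
\begin{equation}
\|u_n^N-y_a\|_\infty\le C\gamma_n.\label{eq:gronwall}
\end{equation}
Evaluate this at the zero $s_a\ge0$ of $y_a$. By (\ref{eq:basic}) and (\ref{eq:sa}),
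\[
a\Big(1-\frac{\Omega}{\nu(a)}\Big)\le u_n^N(s_a)\le C\gamma_n .
\]
On the other hand, (\ref{eq:e}) says that $-e(u_n^N)\le\frac\pi2U(a)(1-\Omega/\rho(a))$. Using $\rho(a)\le\nu(a)$ and also $\rho(a)-\Omega\le C\varepsilon$, we arrive at
\begin{equation}
e(u_n^N)_-\le C\min\{\gamma_n,\varepsilon\}\qquad\text{for }n\in D.\label{eq:min}
\end{equation}

Every bond with an end in $D$ lies on an excited line. Along each line, $\mu$ is unimodal and bounded by $\pi M/2$. Therefore $\sum_{n\in D}\gamma_n\le CL_N$. So at most $CL_N/\sqrt\varepsilon$ sites of $D$ have $\gamma_n>\sqrt\varepsilon$. By (\ref{eq:min}), they contribute at most $C\sqrt\varepsilon\,L_N$ to the sum in (\ref{eq:lines}).

Now let $n\in D$ have $\gamma_n\le\sqrt\varepsilon$. From (\ref{eq:gronwall}) and $\|y_a-y_b\|_\infty\le C\varepsilon$ we get $\|u_n^N-\phi\|_\infty\le C\sqrt\varepsilon$. Thus $\mu_n$, and $\mu_m$ for all $m\sim n$, lie in one fixed interval of length $C\sqrt\varepsilon$ around $\int\phi$. For a unimodal sequence, the absolute increments with both end values in a given interval add up to at most twice its length. Hence the $\gamma_n$ of these sites add up to at most $C\sqrt\varepsilon\,L_N$. By (\ref{eq:min}), their contribution to the sum in (\ref{eq:lines}) is also at most $C\sqrt\varepsilon\,L_N$.

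By (\ref{eq:high}), all other contributing sites lie in $Q_\varepsilon$. So for large $N$,
\[
J(u^N)\ge(c_1-C\sqrt\varepsilon)\,L_N-\frac\pi2\,U(M)\,|Q_\varepsilon| .
\]
Fixing $\varepsilon$ with $C\sqrt\varepsilon<c_1$ gives $J(u^N)\to\infty$. We conclude that $b=0$ in every dimension.

\vspace*{0.3cm}
\noindent{\it Step 7. Completion of (c).} Since $u_0\ne0$ and $\lambda u_m\ge\kappa Gu_n$ for $m\sim n$, all $u_n$ are positive on $(0,\pi/2]$. Extended as in (\ref{eq:ansatz}), they solve (\ref{eq:system}) with minimal period $2\pi/\Omega$.

Put $\alpha_n=\sup_{0<s\le\pi/2}u_n(s)/\sin s$. By Step 6 and (\ref{eq:basic}), $\alpha_n\to0$ as $|n|\to\infty$. Given $\beta$ as in (\ref{eq:decay}), choose $\eta>0$ with $\omega_+^2+\eta+2\kappa(\cosh\beta-1)\le\lambda$. Outside a finite set $Q$ we have $V'(u_n)\le(1+\eta)u_n$. Since $G\sin=\sin$, it follows that
\begin{equation}
(\lambda-1-\eta-2d\kappa)\,\alpha_n\le\kappa\sum_{m\sim n}\alpha_m\qquad\text{for }n\notin Q.\label{eq:alpha}
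\end{equation}
Each sequence $\bar\alpha_n=Ce^{\pm\beta n_i}$ satisfies the reverse inequality, and $\bar\alpha\ge\alpha$ on $Q$ for large $C$. If $\sup(\alpha-\bar\alpha)$ were positive, it would be attained at a site outside $Q$. There (\ref{eq:alpha}) would give $\lambda-1-\eta-2d\kappa\le2d\kappa$, which is false. Hence $\alpha\le\bar\alpha$ for all $i$ and both signs, and this is (\ref{eq:decay}). By (\ref{eq:bvp}) the first two derivatives decay at the same rate, so $q\in C^2(\mathbb{R};l^2)$.

Suppose that the breathers for two different centres were related by a lattice translation, a time shift and possibly a change of sign. Then their sequence of amplitudes would be symmetric in two distinct parallel mirrors. It would be periodic in one direction, which is impossible for a positive decaying sequence.

\vspace*{0.3cm}
\noindent{\it Step 8. Proof of (d).} For $d=1$, an exceptional frequency is by definition the critical value $\rho(a_0)$. For $d\ge2$, we have $\rho(a_1)=\Omega$ and $\rho'(a_1)\ge0$. If $\rho'(a_1)>0$, then $\rho$ increases near $a_1$ and $\Omega\notin\mathcal{E}$. So $\mathcal{E}$ consists of critical values of the $C^1$ function $\rho$, and it has measure zero by Sard's theorem.

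If $V$ is real-analytic, so is $\rho$ on $(0,\infty)$. If $\rho$ is constant, then $\mathcal{E}$ is empty. Otherwise $\rho'$ has finitely many zeros in each compact subinterval of $(0,\infty)$. Then, if $a_1<\infty$, the function $\rho$ is monotone immediately to the right of $a_1$, and it increases there by the definition of $a_1$. So $\mathcal{E}$ is empty for $d\ge2$. For $d=1$, as $\Omega$ ranges over a compact subset of $(\omega_+,\sup\rho)$, the point $a_0$ stays in a compact subset of $(0,\infty)$. Only finitely many such $\Omega$ can therefore be exceptional. \hfill$\square$

\vspace*{0.6cm}
\noindent{\bf Proof of the Corollary:} Necessity is contained in (b). For sufficiency we show that $\Omega_*^2\ge K+4d\kappa$ and that $\mathcal{E}$ is empty.

We have $V(x)/x^2\to K/2$ as $x\to\infty$. If $K<\infty$, substituting $x=a\xi$ in $I(a)$ shows that $\rho(a)^2\to K+4d\kappa$ as $a\to\infty$. If $K=\infty$, then $\rho(a)\to\infty$, because $I(a)\le\frac2\pi a\sqrt{2U(a)}$ gives
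\begin{equation}
\rho(a)\ge\frac{\pi}{2\sqrt2}\,\frac{\sqrt{U(a)}}{a}.\label{eq:growth}
\end{equation}
So $\Omega_*^2\ge K+4d\kappa$ by (a).

Let a bar denote the time average over the orbit of (\ref{eq:mode}) with amplitude $a$. Then $\nu I=\overline{\dot x^2}=\overline{xU'(x)}$ and $U(a)=\frac12\overline{\dot x^2}+\overline{U(x)}$. Hence
\begin{equation}
(\nu-\rho)\,I=\overline{\tfrac12xV'(x)-V(x)}.\label{eq:virial}
\end{equation}
The averaged function is nonnegative, since $V'(x)/x$ is nondecreasing. It vanishes on all of $[0,a]$ only if $V(x)=x^2/2$ there, and then $\rho(a)=\omega_+$. By (\ref{eq:rho}), $\rho'>0$ wherever $\rho>\omega_+$. So $\mathcal{E}$ is empty by (d), and (c) applies. \hfill$\square$

\vspace*{0.6cm}
{\it Remarks:} (i) Write $V(x)=x^2/2+W(x)$. Taking $\psi=a\sin$ in Step 2 gives
\[
\Omega_*^2\ge\omega_+^2+\sup_{a>0}\frac{8}{\pi a^2}\int_0^{\pi/2}W(a\sin s)\,ds .
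\]
In \cite{Hennig} one has $d=1$, $W\ge0$ and $V''\le\overline K$ for a constant $\overline K$. Unless $W\equiv0$, the interval in (c) is therefore nonempty at every coupling. By (b), however, there is no breather with $\Omega^2\ge\overline K+4\kappa$. For example, let $V'(x)=x+x^3/(1+x^2)$. By the Corollary, the chain has a breather above the band exactly when $1+4\kappa<\Omega^2<2+4\kappa$.

(ii) If $V(x)/x^2$ is unbounded, then $\Omega_*=\infty$ by (\ref{eq:growth}). If also $V$ is analytic and $d\ge2$, then every frequency above the band occurs. This includes all convex even polynomials of degree at least four with $V(0)=0$ and $V''(0)=1$, even those that are soft at small amplitude.

(iii) The condition $\Omega<\sup\rho$ is a lattice counterpart of the Berestycki-Lions condition \cite{BL}. For $\Omega>\sup\rho$, (\ref{eq:J}) and (\ref{eq:e}) show that $J>0$ on $(X\cap P)\setminus\{0\}$, so there is no point of negative action to serve as the end of a mountain pass. The Theorem still gives breathers at all frequencies in $(\sup\rho,\Omega_*)$, none of which is exceptional. By (a), this range contains $(\sup\rho,\sup\nu_0)$.

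(iv) Outside the setting of the Corollary, three cases remain undecided. They are the endpoint $\Omega=\Omega_*$, the frequencies in $\mathcal{E}$, and breathers that are not antiperiodic with $\Omega_*^2<\Omega^2<K+4d\kappa$. For $d=1$, the condition $\rho'(a_0)\ne0$ corresponds to the condition in \cite{BL} that is necessary for a decaying solution of the scalar field equation on the line. We do not know whether an exceptional frequency can really be missing on the lattice.

\vspace*{0.6cm}
In conclusion, for an even convex on-site potential the antiperiodic breather frequencies above the phonon band are governed by the single number $\Omega_*$, at every coupling and in every dimension. Rearrangement in time excludes all higher frequencies. Threshold orbits of an order-preserving map supply $2^d$ exponentially localised breathers at all lower frequencies outside the null set $\mathcal{E}$. This set is empty for hardening forces, and for analytic potentials in dimension two and higher.

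\end{document}
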